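\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\oF}{\overline{\mathcal{F}}}

\addtocounter{section}{-1}

\begin{document}

\title{Noncommutative current Lie algebras of arbitrary pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Lie subalgebra $(\g,A)(\FF)$ of $\FF\otimes A$ generated by $\FF\otimes\g$, for every Lie subalgebra $\g$ of an associative algebra $A$ and every associative algebra $\FF$ in characteristic zero. Berenstein and Retakh did this for perfect pairs $(\g,A)$ and gave two upper bounds in general. We show that their refined bound is always exact, and we find all pairs for which their simpler bound is exact for every $\FF$. We also prove their conjecture on the group normalizing $(sl_2,M_n)(\FF)$, extend it to all semisimple Lie algebras, and show that it does not extend to all perfect pairs.
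\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a formula for noncommutative current Lie algebras which needs no hypothesis on the underlying Lie algebra.

A \emph{compatible pair} $(\g,A)$ consists of a unital associative algebra $A$ and a Lie subalgebra $\g\subset A$. Given another associative algebra $\FF$, Berenstein and Retakh \cite{BR} define the current Lie algebra $(\g,A)(\FF)$ as the Lie subalgebra of $\FF\otimes A$ generated by $\FF\otimes\g$. For commutative $\FF$ it is just $\FF\otimes\g$, and for $(sl_n(\kk),M_n(\kk))$ it is $sl_n(\FF)$.

They call a pair \emph{perfect} if $[\g,\g^k]\g+(\g^k\cap\g^{k+1})=\g^{k+1}$ for all $k\ge2$, where the powers are taken in $A$. Their Main Theorem 4.3 says that for a perfect pair $(\g,A)(\FF)$ equals
\begin{equation}\label{eq:tilde}
\widetilde{(\g,A)}(\FF)=\FF\otimes\g+\sum_{k\ge1}\Bigl(I_k\otimes[\g,\g^{k+1}]+[\FF,I_{k-1}]\otimes\g^{k+1}\Bigr),
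\end{equation}
where $\FF=I_0\supset I_1\supset\cdots$ is Kapranov's commutator filtration \cite{K}. This covers semisimple $\g$. They also treat abelian $\g$, pairs with $\g+\g^2=A$, and algebras with $[\FF,\FF]=\FF$. In general they prove only that $(\g,A)(\FF)$ lies in \eqref{eq:tilde} and in a smaller \emph{refined upper bound} $\overline{(\g,A)}(\FF)$. We know of no later work on the remaining cases, which include the nonabelian solvable and free Lie algebras inside their enveloping algebras.

The general answer treats $\FF$ and $\g$ symmetrically. Let $X_k^\ell\subset\FF$ be the span of all products of at most $\ell$ iterated commutators of elements of $\FF$, with $k$ brackets in total. Let $Y_k^\ell\subset A$ be formed in the same way from elements of $\g$. Our first main result (Theorem \ref{th:main}) is that, for \emph{every} compatible pair and \emph{every} $\FF$,
\begin{equation}\label{eq:main}
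(\g,A)(\FF)=\FF\otimes\g+\sum_{0\le j<k}\Bigl(X_k^{j+2}\otimes[\g,Y_j^{k+1}]+[\FF,X_{k-1}^{j+1}]\otimes Y_j^{k+1}\Bigr).
\end{equation}
Moreover, the refined upper bound is always exact, and it is exact at each step of the filtration by commutator length. It follows (Corollary \ref{co:criterion}) that \eqref{eq:tilde} gives the current algebra for all $\FF$ if and only if
$$\g^3\subset\g+\g^2+[\g,\g]\g^2 .$$

The difficulty is that a commutator in $\FF\otimes A$ is a sum of two tensors, which have to be separated. We separate them with the help of a theorem of Bapat and Jordan \cite{BJ} on products of commutators in $\FF$, and of two decompositions of the spaces $Y_j^{k+1}$.

For unital $\FF$, the \emph{current group} $G_{\g,A}(\FF)$ consists of the invertible $g\in\FF\otimes A$ such that $g\,(\g,A)(\FF)\,g^{-1}=(\g,A)(\FF)$. The last section of \cite{BR} ends with the conjecture that, for $\g=sl_2(\kk)$ acting irreducibly on $\kk^n$ and $A=M_n(\kk)$, an invertible $g$ lies in this group as soon as
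\begin{equation}\label{eq:test}
g\,\g\,g^{-1}\subset(\g,A)(\FF).
\end{equation}
For diagonal $g$ this follows from the computation of the Cartan subgroup given there. Our second main result (Theorem \ref{th:group}) proves the conjecture, for every semisimple $\g$ and every algebra $A$ with center $\kk$ generated by $\g$. The same statement is expected in \cite{BR} for all perfect pairs. Proposition \ref{pr:counter} shows that this is false.

The sections are arranged as follows.

$\bullet$ Section \ref{s:exp} proves the decompositions of $X_k^\ell$ and $Y_k^\ell$ that we need.

$\bullet$ Section \ref{s:upper} recalls the refined upper bound and compares it with \eqref{eq:main}.

$\bullet$ Section \ref{s:main} proves \eqref{eq:main} and derives its consequences.

$\bullet$ Section \ref{s:groups} deals with current groups.

All algebras and tensor products are over a field $\kk$ of characteristic zero. The algebra $\FF$ need not have a unit, except in Section \ref{s:groups}. Products and brackets of subspaces denote linear spans. Numbered references to \cite{BR} are to the arXiv version.

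\section{Commutator expansions in $\FF$ and in $\g$}\label{s:exp}

For a subspace $S$ of an associative algebra put $S^{(0)}=S$ and $S^{(i+1)}=[S,S^{(i)}]$. Let $\s$ be a Lie subalgebra of an associative algebra. A \emph{monomial of length $\ell$ and weight $k$} in $\s$ is a product $u_1\cdots u_\ell$ with $u_i\in\s^{(\lambda_i)}$ and $\lambda_1+\dots+\lambda_\ell=k$. We call $\lambda_i$ the weight of the factor $u_i$. Let $I_k^\ell(\s)$ be the span of these monomials, and put
$$P_k^\ell=P_k^\ell(\s)=\sum_{1\le i\le\ell}I_k^i(\s),\qquad P_k^0=0 .$$
In the notation of the Introduction,
$$X_k^\ell=P_k^\ell(\FF),\qquad Y_k^\ell=P_k^\ell(\g),\qquad I_k=\bigcup_{\ell}X_k^\ell .$$
In particular, $X_k^1=\FF^{(k)}$ and $Y_0^\ell=\g+\dots+\g^\ell$.

The following facts are essentially contained in \cite[Section 1]{BR}. We use parts (a) and (b) mostly without comment.

\begin{lemma}\label{le:basic}
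Let $k,k',i\ge0$ and $\ell,\ell'\ge1$.

\noindent (a) One has $P_{k+1}^\ell\subset P_k^\ell\subset P_k^{\ell+1}$, $\;P_k^\ell P_{k'}^{\ell'}\subset P_{k+k'}^{\ell+\ell'}$, and $[\s^{(i)},P_k^\ell]\subset P_{k+i+1}^\ell$.

\noindent (b) Permuting the factors of a monomial of length $\ell$ and weight $k$ changes it by an element of $P_{k+1}^{\ell-1}$.

\noindent (c) $[P_k^\ell,P_{k'}^{\ell'}]\subset[\s,P_{k+k'}^{\ell+\ell'-1}]$.

\noindent (d) $X_k^\ell=I_k$ for $\ell\ge k+1$.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the Leibniz rule and the inclusions $\s^{(i+1)}\subset\s^{(i)}$ and $[\s^{(i)},\s^{(j)}]\subset\s^{(i+j+1)}$.

For (c), use the telescoping identity
$$[u_1\cdots u_\ell,v]=\sum_{i=1}^\ell[u_i,\;u_{i+1}\cdots u_\ell\,v\,u_1\cdots u_{i-1}].$$
If $u_1\cdots u_\ell$ has weight $k$ and $v\in P_{k'}^{\ell'}$, then the second argument of the $i$-th bracket lies in $P_{k+k'-\lambda_i}^{\ell+\ell'-1}$. By the Jacobi identity, $\ad u_i$ is a sum of compositions of $\lambda_i+1$ operators $\ad x$ with $x\in\s$. Now apply (a).

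For (d), note that a monomial in $\FF$ of weight $k$ and length $\ell\ge k+2$ has two factors of weight $0$. By (b) we may make them adjacent and then merge them into one factor. So the monomial lies in $X_k^{\ell-1}$.
\end{proof}

In particular, $I_kI_{k'}\subset I_{k+k'}$ and $[I_k,I_{k'}]\subset I_{k+k'+1}$.

The next theorem was conjectured by Etingof, Kim and Ma \cite{EKM}. See \cite{DK} for its history.

\begin{theorem}[{Bapat--Jordan, \cite[Corollary 1.4]{BJ}}]\label{th:BJ}
If $i$ or $j$ is even, then
$$\FF^{(i)}\FF^{(j)}\subset\FF^{(i+j)}+\FF\,\FF^{(i+j)}.$$
\end{theorem}

In \cite{BJ} it is stated for unital algebras, as $M_pM_q\subset M_{p+q-1}$ for $p$ or $q$ odd, where $M_p=\FF\,\FF^{(p-1)}$. The form above follows by adjoining a unit, the case $ij=0$ being obvious.

Define
$$N_k^\ell=X_k^\ell+\FF X_k^\ell .$$
Since $[\FF,X_k^\ell]\subset X_k^\ell$, this is a two-sided ideal of $\FF$. It is contained in $X_k^{\ell+1}$, and $N_k^0=0$.

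\begin{proposition}\label{pr:F}
Let $k\ge1$. Then:

\noindent (a) $X_k^{\ell+1}=N_k^\ell+[\FF,N_{k-1}^\ell]$ for $\ell\ge1$.

\noindent (b) $X_k^{\ell+1}=N_k^\ell+[\FF,X_{k-1}^{\ell+1}]$ for $\ell\ge0$.
\end{proposition}

\begin{proof}
In both parts the right side is contained in the left. Part (b) is obvious for $\ell=0$ and follows from (a) otherwise. So it suffices to show that the right side of (a) contains each monomial $u=u_0u_1\cdots u_\ell$ of length $\ell+1$ and weight $k$.

Suppose that some factor has even weight. Apply Theorem \ref{th:BJ} to this factor and one of its neighbors. Then $u$ becomes a sum of monomials of length $\ell$ and weight $k$, some of them with an extra factor $f\in\FF$ inserted. Moving $f$ to the front changes such a term by an element of $X_{k+1}^\ell$. Hence $u\in N_k^\ell$. This argument is valid for $k=0$ too.

Suppose that all weights are odd. We may assume that $u_0=[f,v]$, where $f\in\FF$ and $v$ has even weight. Then
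$$u=[f,\,vu_1\cdots u_\ell]-v\,[f,\,u_1\cdots u_\ell].$$
The first case gives $vu_1\cdots u_\ell\in N_{k-1}^\ell$. After expanding the last bracket by the Leibniz rule, it also gives $v[f,u_1\cdots u_\ell]\in N_k^\ell$.
\end{proof}

We turn to $\g$. For $k\ge1$ and $j\ge0$ consider the subspace
$$Z_j^{k+1}=\Bigl\{\sum_s y_sx_s:\ x_s\in\g,\ y_s\in Y_j^k,\ \sum_s[x_s,y_s]=0\Bigr\}\subset Y_j^{k+1}.$$

\begin{proposition}\label{pr:g}
(a) $Y_j^{k+1}=Y_j^k+[\g,Y_{j-1}^k]\,\g$ for $1\le j<k$.

\noindent (b) $Y_j^{k+1}=Y_j^k+[\g,Y_{j-1}^{k+1}]+Z_j^{k+1}$ for $k\ge1$ and $j\ge0$. The middle term is omitted if $j=0$.
\end{proposition}

\begin{proof}
Again the right sides are contained in the left sides.

(a) Let $R$ be the right side, and write $\equiv$ for congruence modulo $R$. A monomial of length $k+1$ and weight $j$ has a factor of weight $0$ and a factor of positive weight. Its factors can be permuted modulo $R$. So it is enough to prove that
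\begin{equation}\label{eq:uvw}
uvw\equiv0\qquad\text{for } u\in\g^{(r)},\ v\in Y_{j-r}^{k-1},\ w\in\g,\ 1\le r\le j .
\end{equation}
We use induction on $r$.

Let $r=1$. Fix $v$ and put $\beta(z,x,w)=[z,x]vw$ for $z,x,w\in\g$. Since $[z,xv]w\in R$, we have $\beta(z,x,w)\equiv-x[z,v]w$. The last expression is symmetric in $x,w$ modulo $Y_j^k$. Thus, modulo $R$, the map $\beta$ is skew-symmetric in its first two arguments and symmetric in its last two. Therefore
$$\beta(z,x,w)\equiv-\beta(x,w,z)\equiv\beta(w,z,x)\equiv-\beta(z,x,w),$$
and so $\beta\equiv0$.

Let $r\ge2$ and $u=[z,u']$ with $z\in\g$, $u'\in\g^{(r-1)}$. Then $uvw=[z,u'v]w-u'[z,v]w$. The first term lies in $R$ by definition. The second lies in $R$ by induction, because $[z,v]\in Y_{j-r+1}^{k-1}$. This proves \eqref{eq:uvw}.

(b) We use the standard identity satisfied by cyclic derivatives (cf.\ \cite{RSS}), keeping track of length and weight. Put $n=k+j+1$. Let $T$ be the free associative algebra on $t_1,\dots,t_n$, and let $\f\subset T$ be the Lie algebra generated by these letters. Modulo $Y_j^k$, the space $Y_j^{k+1}$ is spanned by the images, under substitutions $t_s\mapsto x_s\in\g$, of products $y=y_0\cdots y_k$ of iterated commutators in which each letter occurs exactly once. So we may work with such a $y$ and with $\f$ in place of $\g$. Put
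$$R=P_j^k(\f)+[\f,P_{j-1}^{k+1}(\f)],$$
omitting the second term if $j=0$.

Fix $s$. First rotate the factors of $y$ so that the factor containing $t_s$ comes first. This changes $y$ by a commutator which lies in $P_j^k(\f)$. If the first factor is not $t_s$ itself, write it as $\pm[p,q]$ with $t_s$ occurring in $p$. Let $v$ be the product of the other $k$ factors, and use
$$[p,q]\,v=p\,[q,v]+[pv,q].$$
The commutator $[pv,q]$ lies in $[\f,P_{j-1}^{k+1}(\f)]$ by Lemma \ref{le:basic}(c). The term $p[q,v]$ is a sum of monomials of length $k+1$ and weight $j$ with the shorter first factor $p$. Repeating this step, we obtain $w_s\in P_j^k(\f)$, multilinear in the letters other than $t_s$, such that $y-t_sw_s$ lies in $R$ and is a sum of multilinear commutators.

Let $\rho_s$ be the linear map which rotates each multilinear word until it begins with $t_s$. It kills multilinear commutators and fixes $t_sw_s$, so $t_sw_s=\rho_s(y)$. Consequently $w_st_s$ is obtained by rotating each word of $y$ until it ends with $t_s$. Hence $\sum_st_sw_s$ and $\sum_sw_st_s$ are both equal to the sum of the $n$ cyclic rotations of $y$. Thus $\sum_s[t_s,w_s]=0$ and $ny\equiv\sum_sw_st_s$ modulo $R$. Dividing by $n$ gives (b).
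\end{proof}

\section{Filtered upper bounds}\label{s:upper}

Fix a compatible pair $(\g,A)$ and an algebra $\FF$. Write $\LL=(\g,A)(\FF)$ and
$$\LL_m=\sum_{0\le i<m}(\FF\otimes\g)^{(i)}\qquad(m\ge1).$$
Then $\LL=\bigcup_m\LL_m$ and $[\FF\otimes\g,\LL_m]\subset\LL_{m+1}$. All our computations rest on the identity
\begin{equation}\label{eq:bracket}
[f\otimes x,\,u\otimes y]=fu\otimes[x,y]+[f,u]\otimes yx .
\end{equation}

The refined upper bound $\overline{(\g,A)}(\FF)$ of \cite[Section 3]{BR} is the union of the spaces $\overline\LL_m$, $m\ge1$, defined as follows. The space $\overline\LL_m$ is the sum of $\FF\otimes\g$ and of all spaces
\begin{gather}
I_{k_1}^{j_1+1}(\FF)\,I_{k_2}^{j_2+1}(\FF)\otimes[I_{j_1}^{k_1+1}(\g),I_{j_2}^{k_2+1}(\g)],\label{eq:ref1}\\
[I_{k_1}^{j_1+1}(\FF),I_{k_2}^{j_2+1}(\FF)]\otimes I_{j_2}^{k_2+1}(\g)\,I_{j_1}^{k_1+1}(\g)\label{eq:ref2}
\end{gather}
with $k_1,k_2,j_1,j_2\ge0$ and $k_1+k_2+j_1+j_2+2\le m$.

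For $k\ge1$ and $j\ge0$ put
$$B_{k,j}=[\FF,X_{k-1}^{j+1}]\otimes Y_j^{k+1},\qquad C_{k,j}=X_k^{j+2}\otimes[\g,Y_j^{k+1}],$$
and define
$$\Sigma_m=\FF\otimes\g+\sum_{\substack{0\le j<k\\k+j+1\le m}}B_{k,j}+\sum_{\substack{0\le j<k\\k+j+2\le m}}C_{k,j}.$$
The union of the $\Sigma_m$ is the right side of \eqref{eq:main}. By Lemma \ref{le:basic}(d),
\begin{equation}\label{eq:redundant}
B_{k,j}\subset B_{k,k-1},\qquad C_{k,j}\subset C_{k,k-1}\qquad\text{for } j\ge k .
\end{equation}
So dropping the restriction $j<k$ does not change $\Sigma_m$.

\begin{lemma}\label{le:upper}
$\LL_m\subset\overline\LL_m\subset\Sigma_m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
The first inclusion is part of \cite[Theorem 3.5]{BR}, and we recall the reason. Induction using \eqref{eq:bracket} gives
$$(\FF\otimes\g)^{(i)}\subset\sum_{k+j=i}I_k^{j+1}(\FF)\otimes I_j^{k+1}(\g).$$
One more bracket with $\FF\otimes\g$ lands in the spaces \eqref{eq:ref1} and \eqref{eq:ref2} with $k_1=j_1=0$ and $k_2+j_2=i$.

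For the second inclusion put $k=k_1+k_2$ and $j=j_1+j_2$. By Lemma \ref{le:basic}(c), the space \eqref{eq:ref1} lies in $C_{k,j}$ if $k\ge1$ and in $\FF\otimes\g$ if $k=0$. For the same reason \eqref{eq:ref2} lies in $B_{k+1,j}$.
\end{proof}

\section{Arbitrary pairs and exactness of the bounds}\label{s:main}

\begin{maintheorem}\label{th:main}
Let $(\g,A)$ be any compatible pair and $\FF$ any associative algebra. Then:

\noindent (a) $\LL_m=\overline\LL_m=\Sigma_m$ for all $m\ge1$.

\noindent (b) $(\g,A)(\FF)=\overline{(\g,A)}(\FF)$, and this Lie algebra is given by \eqref{eq:main}.
\end{maintheorem}

\begin{proof}
Put $D_{k,j}=N_k^{j+1}\otimes[\g,Y_j^{k+1}]$. For each $j\ge0$ consider the statements
\begin{align*}
\mathbf B(j)&:\quad B_{k,j}\subset\LL_{k+j+1}\ \text{ for all }k\ge1,\\
\mathbf D(j)&:\quad D_{k,j}\subset\LL_{k+j+2}\ \text{ for all }k\ge1.
\end{align*}
We prove them in the order $\mathbf B(0),\mathbf D(0),\mathbf B(1),\mathbf D(1),\dots$, by means of three lemmas. We shall use the following consequence of \eqref{eq:bracket} and the definition of $Z_j^{k+1}$. For any subspace $W\subset\FF$,
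\begin{equation}\label{eq:Z}
W\otimes Y_j^k\subset\LL_{m-1}\quad\Longrightarrow\quad[\FF,W]\otimes Z_j^{k+1}\subset\LL_m .
\end{equation}
Indeed, $\sum_s[f\otimes x_s,w\otimes y_s]=[f,w]\otimes\sum_sy_sx_s$ whenever $\sum_s[x_s,y_s]=0$.

The first lemma is a filtered form of an inclusion in \cite[Proposition 2.9(a)]{BR}.

\begin{lemma}\label{le:B0}
$\FF^{(k)}\otimes Y_0^{k+1}\subset\LL_{k+1}$ for all $k\ge0$. In particular, $\mathbf B(0)$ holds.
\end{lemma}

\begin{proof}
This is clear for $k=0$. For $k\ge1$ we have $Y_0^{k+1}=Y_0^k+Z_0^{k+1}$ by Proposition \ref{pr:g}(b). The part $\FF^{(k)}\otimes Y_0^k$ lies in $\FF^{(k-1)}\otimes Y_0^k$, which lies in $\LL_k$ by induction. The part $\FF^{(k)}\otimes Z_0^{k+1}$ lies in $\LL_{k+1}$ by \eqref{eq:Z} with $W=\FF^{(k-1)}$.
\end{proof}

\begin{lemma}\label{le:D}
Let $j\ge0$. Assume $\mathbf B(j)$ and, if $j\ge1$, also $\mathbf D(j-1)$. Then $\mathbf D(j)$ holds.
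\end{lemma}

\begin{proof}
Fix $k\ge1$ and put $W=[\FF,X_{k-1}^{j+1}]$. Since $N_k^j$ is an ideal, Proposition \ref{pr:F}(b) gives
$$N_k^{j+1}=N_k^j+W+\FF W .$$
The space $N_k^j\otimes[\g,Y_j^{k+1}]$ is zero if $j=0$ and lies in $D_{k,j-1}$ otherwise. The space $W\otimes[\g,Y_j^{k+1}]$ lies in $B_{k,j}$. So both lie in $\LL_{k+j+1}$.

Finally, let $f\in\FF$, $w\in W$, $x\in\g$ and $y\in Y_j^{k+1}$. Then
$$fw\otimes[x,y]=[f\otimes x,\,w\otimes y]-[f,w]\otimes yx .$$
Here $w\otimes y\in B_{k,j}$. Also $[f,w]\otimes yx\in B_{k+1,j}$, because $W\subset X_k^{j+1}$. By $\mathbf B(j)$, both terms on the right lie in $\LL_{k+j+2}$.
\end{proof}

\begin{lemma}\label{le:B}
Let $j\ge1$. Then $\mathbf B(j-1)$ and $\mathbf D(j-1)$ imply $\mathbf B(j)$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k\le j$, then $X_{k-1}^{j+1}=X_{k-1}^j$ by Lemma \ref{le:basic}(d). So $B_{k,j}\subset B_{k,j-1}\subset\LL_{k+j}$.

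Let $k>j$, so that $k\ge2$. Put
$$m=k+j+1,\qquad W=[\FF,X_{k-1}^{j+1}],\qquad W'=[\FF,X_{k-2}^{j+1}].$$
We must show that $W\otimes Y_j^{k+1}\subset\LL_m$. We have $W\subset W'$, and by induction
\begin{equation}\label{eq:step0}
W\otimes Y_j^k\subset W'\otimes Y_j^k=B_{k-1,j}\subset\LL_{m-1}.
\end{equation}

Take $f\in\FF$, $x\in\g$, $u\in N_{k-1}^j$ and $y\in[\g,Y_{j-1}^k]$. Then $u\otimes y\in D_{k-1,j-1}\subset\LL_{m-1}$. Since $N_{k-1}^j$ is an ideal, $fu\otimes[x,y]$ lies in $D_{k-1,j-1}$ as well. Hence $[f,u]\otimes yx\in\LL_m$ by \eqref{eq:bracket}. Now $[\FF,N_{k-1}^j]\subset W$, so Proposition \ref{pr:g}(a) and \eqref{eq:step0} give
\begin{equation}\label{eq:step1}
[\FF,N_{k-1}^j]\otimes Y_j^{k+1}\subset\LL_m .
\end{equation}

Next, Proposition \ref{pr:F}(a) gives $W\subset X_k^{j+1}=N_k^j+[\FF,N_{k-1}^j]$. By $\mathbf D(j-1)$ and \eqref{eq:step1},
\begin{equation}\label{eq:step2}
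W\otimes[\g,Y_{j-1}^{k+1}]\subset D_{k,j-1}+[\FF,N_{k-1}^j]\otimes Y_j^{k+1}\subset\LL_m .
\end{equation}

Finally, Proposition \ref{pr:F}(b) gives $X_{k-1}^{j+1}=N_{k-1}^j+W'$, so $W=[\FF,N_{k-1}^j]+[\FF,W']$. Apply \eqref{eq:step1} to the first summand. Apply \eqref{eq:Z} to the second, which is allowed by \eqref{eq:step0}. We get
\begin{equation}\label{eq:step3}
W\otimes Z_j^{k+1}\subset\LL_m .
\end{equation}
By Proposition \ref{pr:g}(b), the inclusions \eqref{eq:step0}, \eqref{eq:step2} and \eqref{eq:step3} together say that $W\otimes Y_j^{k+1}\subset\LL_m$.
\end{proof}

We can now complete the proof of the theorem. By the three lemmas, $\mathbf B(j)$ and $\mathbf D(j)$ hold for all $j$. Proposition \ref{pr:F}(b) and the inclusion $[\g,Y_j^{k+1}]\subset Y_{j+1}^{k+1}$ give
$$C_{k,j}\subset D_{k,j}+B_{k,j+1}\subset\LL_{k+j+2}.$$
Thus $\Sigma_m\subset\LL_m$, and (a) follows from Lemma \ref{le:upper}. Taking the union over $m$ gives (b).
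\end{proof}

The theorem determines the exact range of validity of the Berenstein--Retakh formula.

\begin{corollary}\label{co:criterion}
For a compatible pair $(\g,A)$ the following are equivalent:

\noindent (i) $(\g,A)(\FF)=\widetilde{(\g,A)}(\FF)$ for every $\FF$.

\noindent (ii) This equality holds when $\FF$ is the exterior algebra on four generators.

\noindent (iii) $\g^3\subset\g+\g^2+[\g,\g]\g^2$.
\end{corollary}

\begin{proof}
By Lemma \ref{le:basic}(b), the right side of (iii) equals $Y_0^2+Y_1^3$. The implication (i)$\Rightarrow$(ii) is trivial.

Assume (ii), and let $e_1,\dots,e_4$ be the generators. Here $\FF^{(2)}=0$ and $I_3=0$. So $B_{2,0}=0$, and $B_{k,j}=C_{k,j}=0$ for $k\ge3$. By \eqref{eq:main}, $\LL\subset\FF\otimes(Y_0^2+Y_1^3)$. On the other hand,
$$\omega=e_1e_2e_3e_4=\tfrac14[e_1,e_2[e_3,e_4]]\in[\FF,I_1].$$
Hence $\omega\otimes\g^3\subset\widetilde{(\g,A)}(\FF)=\LL$, which gives (iii).

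Assume (iii). Since the $I_k$ decrease, we may replace $\g^{k+1}$ by $Y_0^{k+1}$ in \eqref{eq:tilde}. That is, $\widetilde{(\g,A)}(\FF)=\sum_{k\ge0}S_k$, where
$$S_0=\FF\otimes\g,\qquad S_k=I_k\otimes[\g,Y_0^{k+1}]+[\FF,I_{k-1}]\otimes Y_0^{k+1}\quad(k\ge1).$$
This sum contains \eqref{eq:main}. If $j\le k-2$, a monomial in $\g$ of length $k+1$ and weight $j$ has three factors of weight $0$. Moving them together and applying (iii), we get $Y_j^{k+1}\subset Y_0^k+Y_{j+1}^{k+1}$. Hence $Y_0^{k+1}=Y_0^k+Y_{k-1}^{k+1}$ for $k\ge1$. By Lemma \ref{le:basic}(d),
$$S_k\subset S_{k-1}+C_{k,k-1}+B_{k,k-1}.$$
By induction $S_k\subset\LL$ for all $k$, and (i) follows.
\end{proof}

\begin{remark}
Condition (iii) follows from the single case $k=2$ of perfectness, so we recover \cite[Theorem 4.3(a)]{BR}. It is strictly weaker than perfectness, as $\g=\kk\cdot\operatorname{diag}(1,-1)\subset M_2(\kk)$ shows.

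It holds for every $A$ if $\g=[\g,\g]$. For $A=U(\g)$ it holds only in that case, as one sees by mapping $U(\g)$ onto the symmetric algebra of $\g/[\g,\g]$. So for Kac--Moody algebras of affine type, \eqref{eq:tilde} applies to the derived algebra, while the full algebra in its enveloping algebra requires \eqref{eq:main}.
\end{remark}

\begin{example}
Let $\g$ have basis $h,e$ with $[h,e]=e$, and let $A=U(\g)$. Let $E_\ell$ be the span of the $h^ae^b$ with $b\ge1$ and $a+b\le\ell$. Then $Y_j^\ell=E_\ell$ for $j\ge1$. Since $\ad h$ is invertible on $E_\ell$, we have $[\g,Y_j^\ell]=E_\ell$ for all $j\ge0$. So \eqref{eq:main} becomes
$$(\g,A)(\FF)=\bigoplus_{a\ge1}\FF^{(a-1)}\otimes h^a\ \oplus\bigoplus_{a\ge0,\ b\ge1}I_{a+b-1}\otimes h^ae^b .$$
\end{example}

\section{Current groups}\label{s:groups}

In this section $\FF$ is unital, and we identify $\g$ with $1\otimes\g$.

\begin{maintheorem}\label{th:group}
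Let $(\g,A)$ be a compatible pair with $\g$ finite-dimensional and semisimple. Assume that $A$ is generated by $\g$ and $1$, and that the center of $A$ is $\kk$. Then an invertible $g\in\FF\otimes A$ belongs to $G_{\g,A}(\FF)$ if and only if \eqref{eq:test} holds.
\end{maintheorem}

By Burnside's theorem, this applies to $A=\operatorname{End}(V)$ for every faithful, absolutely simple, finite-dimensional $\g$-module $V$. The case $\g=sl_2(\kk)$ is the conjecture of \cite{BR}. Note that it suffices to check \eqref{eq:test} on Lie generators of $\g$.

\begin{proof}
Necessity is clear. For sufficiency we need some notation and a lemma.

Put $U_k=\kk+\g+\dots+\g^k$. By Weyl's theorem, $A=\bigcup_kU_k$ is a completely reducible $\g$-module under the adjoint action. Its invariants are the scalars. Therefore
\begin{equation}\label{eq:weyl}
U_k=\kk\oplus[\g,U_k],\qquad(A/U_k)^\g=0\qquad(k\ge0).
\end{equation}
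For $\varepsilon\in\{0,1\}$ define
$$M_\varepsilon=\sum_{k\ge0}I_k\otimes U_{k+\varepsilon}.$$
From \eqref{eq:bracket} and $[U_k,U_{k'}]\subset U_{k+k'-1}$ we get
\begin{equation}\label{eq:M}
M_0M_1\subset M_1,\qquad[M_1,M_0]\subset M_0 .
\end{equation}
Since $\g=[\g,\g]$, the algebra $\LL$ is given by \eqref{eq:tilde}. Also $\ad(f\otimes1)$ preserves $\FF\otimes\g$, and hence $\LL$, for every $f\in\FF$. With \eqref{eq:weyl} this gives
\begin{equation}\label{eq:ML}
M_1=\FF\otimes1+\LL,\qquad[M_1,\LL]\subset\LL .
\end{equation}
Put $Q_a=I_a/I_{a+1}$, and let $\pi_a:I_a\otimes A\to Q_a\otimes A$ be the projection.

\begin{lemma}\label{le:approx}
Let $\varepsilon\in\{0,1\}$.

\noindent (a) $\pi_a\bigl(M_\varepsilon\cap(I_a\otimes A)\bigr)=Q_a\otimes U_{a+\varepsilon}$ for all $a\ge0$.

\noindent (b) Let $c\in\FF\otimes A$. Suppose that $\pi_a(d)\in Q_a\otimes U_{a+\varepsilon}$ whenever $a\ge0$ and $c=r+d$ with $r\in M_\varepsilon$, $d\in I_a\otimes A$. Then $c\in M_\varepsilon$.
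\end{lemma}

\begin{proof}
Choose subspaces $V_i$ with $U_k=V_0\oplus\dots\oplus V_k$ for all $k$. Then $M_\varepsilon=\bigoplus_iI_{i-\varepsilon}\otimes V_i$, where $I_{-1}=\FF$. This gives (a).

In (b), part (a) and induction on $a$ show that $c\in M_\varepsilon+I_a\otimes A$ for all $a$. So the component of $c$ in $\FF\otimes V_i$ lies in $(I_{i-\varepsilon}+I_a)\otimes V_i$ for all $a$. Take $a=i$.
\end{proof}

Now assume \eqref{eq:test}, and let $\phi$ be conjugation by $g$. We proceed in five steps.

\smallskip\noindent\emph{Step 1: reduction modulo $I_1$.}
The algebra $\oF=\FF/I_1$ is commutative, and $\phi$ induces an $\oF$-linear automorphism $\bar\phi$ of $\oF\otimes A$. Since $\LL\subset\FF\otimes\g+I_1\otimes A$, the map $\bar\phi$ sends $\oF\otimes\g$ into itself. Modulo any maximal ideal of $\oF$, this restriction is injective, because it is the restriction of an automorphism. So its determinant is a unit. Hence $\bar\phi$ maps $\oF\otimes\g$ bijectively onto itself, and the same follows for each $\oF\otimes U_k$.

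Each $Q_a$ is an $\oF$-bimodule whose left and right actions coincide. So $\phi$ acts on $Q_a\otimes A=Q_a\otimes_{\oF}(\oF\otimes A)$ as $\mathrm{id}\otimes\bar\phi$. This map and its inverse preserve each $Q_a\otimes U_k$.

\smallskip\noindent\emph{Step 2: $\phi(\FF\otimes1)\subset M_0$.}
Let $c\in\phi(\FF\otimes1)$, and suppose that $c=r+d$ with $r\in M_0$ and $d\in I_a\otimes A$. For $x\in\g$, the element $c$ commutes with $\phi(x)$, and $\phi(x)\in\LL\subset M_1$. By \eqref{eq:M},
$$[\phi(x),d]=-[\phi(x),r]\in M_0\cap(I_a\otimes A).$$
By Lemma \ref{le:approx}(a), $[\bar\phi(x),\pi_a(d)]\in Q_a\otimes U_a$. The elements $\bar\phi(x)$ span $\oF\otimes\g$ over $\oF$ by Step 1. Hence $[\g,\pi_a(d)]\subset Q_a\otimes U_a$, and \eqref{eq:weyl} gives $\pi_a(d)\in Q_a\otimes U_a$. By Lemma \ref{le:approx}(b), $c\in M_0$.

\smallskip\noindent\emph{Step 3: $\phi(\LL)\subset\LL$.}
For $f\in\FF$ and $x,y\in\g$ we have $\phi(f\otimes x)=\phi(f\otimes1)\phi(x)\in M_0M_1\subset M_1$. By \eqref{eq:ML},
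$$\phi(f\otimes[x,y])=[\phi(f\otimes x),\phi(y)]\in[M_1,\LL]\subset\LL .$$
The elements $f\otimes[x,y]$ span $\FF\otimes\g$, so $\phi(\LL)\subset\LL$. By Step 2 and \eqref{eq:ML}, also $\phi(M_1)\subset M_1$.

\smallskip\noindent\emph{Step 4: $\phi^{-1}(M_1)\subset M_1$.}
Let $\phi(c)\in M_1$, and suppose that $c=r+d$ with $r\in M_1$ and $d\in I_a\otimes A$. Then $\phi(d)=\phi(c)-\phi(r)\in M_1\cap(I_a\otimes A)$. So $\pi_a(\phi(d))\in Q_a\otimes U_{a+1}$, and Step 1 gives $\pi_a(d)\in Q_a\otimes U_{a+1}$. By Lemma \ref{le:approx}(b), $c\in M_1$.

\smallskip\noindent\emph{Step 5: $\phi^{-1}(\g)\subset\LL$.}
Put $\mathfrak h=\phi^{-1}(\g)$. Then $\mathfrak h=[\mathfrak h,\mathfrak h]$, and $\mathfrak h\subset M_1$ by Step 4. By \eqref{eq:ML},
$$\mathfrak h=\mathfrak h^{(k)}\subset\FF^{(k)}\otimes1+\LL\qquad\text{for all }k\ge0 .$$
If $1\in Y_0^{k+1}$ for some $k$, then $\FF^{(k)}\otimes1\subset\LL$ by Lemma \ref{le:B0}, and we are done. Otherwise $J=\sum_{k\ge1}\g^k$ is an ideal of $A$ not containing $1$. The ideal $\FF\otimes J$ contains both $\mathfrak h$ and $\LL$, and it meets $\FF\otimes1$ trivially. Again $\mathfrak h\subset\LL$.

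\smallskip
By Step 5, $g^{-1}$ also satisfies \eqref{eq:test}. Applying Step 3 to $g$ and to $g^{-1}$ gives $\phi(\LL)=\LL$.
\end{proof}

The assumption on the center cannot be removed, even when $A$ is finite-dimensional and semisimple.

\begin{proposition}\label{pr:counter}
Embed $\g=sl_2(\kk)$ in $A=M_2(\kk)\times M_3(\kk)$ by its simple modules of dimensions $2$ and $3$. Let $\FF$ be the exterior algebra on two generators. Then $(\g,A)$ is perfect and $\g$ generates $A$, but some invertible $g\in\FF\otimes A$ satisfies \eqref{eq:test} and does not belong to $G_{\g,A}(\FF)$.
\end{proposition}

\begin{proof}
The pair is perfect by \cite[Theorem 4.3(b)]{BR}, and $\g$ generates $A$ by the density theorem. Let $t,u$ be the generators of $\FF$, let $E,H,F$ be the standard basis of $\g$, and let $c=(1,0)\in A$. The element $g=1+t\otimes c$ has inverse $1-t\otimes c$. It commutes with $\g$, so it satisfies \eqref{eq:test}. However,
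$$g\,(u\otimes E)\,g^{-1}=u\otimes E+2\,tu\otimes cE .$$
Since $I_2=0$, we have $\LL\subset\FF\otimes(\g+\g^2)$. So it suffices to show that $cE\notin\g+\g^2$.

The eigenspace of $\ad H$ in $\g+\g^2$ with eigenvalue $2$ is spanned by $E$ and $HE$. The images of these two elements in $M_3(\kk)$ are linearly independent. But $cE$ is a nonzero eigenvector with eigenvalue $2$ whose image in $M_3(\kk)$ is zero. Hence $cE\notin\g+\g^2$.
\end{proof}

\end{document}
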